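\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cO}{\mathcal O}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Stab}{Stab}

\title{Counting Shimura curves of genus at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reduce Voight's enumeration of the Shimura curves $X_0^\fD(\fN)$ of genus at
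most two to evaluating one closed formula over a smaller set of fields, all of
degree at most $9$. We carry out the evaluation by hand in degree at most $2$; in
degrees $3$ to $9$ we do not replace his machine computation. Granting his tables
in those degrees, we show that $858$ is the number of numerical types of curves,
and that there are at least $864$ equivalence classes.
\end{abstract}

\maketitle

Thirty-five of the modular curves $X_0(N)$ have genus at most two: $15$ have genus
$0$, $12$ have genus $1$, and $8$ have genus $2$. Their levels are $1,\dots,29$ and
$31,32,36,37,49,50$ (see \cite{CWZ,Ogg}). One can ask for the same list among the
Shimura curves $X_0^\fD(\fN)$, which depend on a totally real field $F$ of degree
$n$, a discriminant $\fD$ and a level $\fN$.

Long, Maclachlan and Reid \cite{LMR} showed that the list is finite. Johansson
\cite{Johansson} found it for $F=\Q$, and for quadratic $F$ in level one. Voight
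\cite{V} treated the general case. He calls two curves \emph{equivalent} when an
isomorphism of fields carries one pair $(\fD,\fN)$ to the other, and his main
theorem asserts that the curves of genus at most two form exactly $858$
equivalence classes. His proof, the only one we know, has three parts. The
inequalities of Selberg and Zograf bound the area by $64$. A computer search
\cite{VF} then lists the possible fields of degree at most $10$. Finally, genera
are computed from class numbers, unit indices and optimal embedding numbers of
quadratic orders, with a separate algorithm at even primes.

We simplify this argument as follows. The notation is explained in \S\S1--2.

\begin{thmA}
Let $X_0^\fD(\fN)$ have genus $g$ and area $A$, with $(F,\fD)\neq(\Q,\Z)$. Then
\[ 2g-2=A-2^{1-n}\sum_{t}L(0,\chi_t)\prod_\fp m_\fp(t), \]
where $t$ runs over the integers of $F$ with all conjugates in $(-2,2)$, and
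$m_\fp(t)$ is given at every prime by \eqref{local}. If $g\le2$, then $A\le128/3$,
$n\le9$, and $d_F$ satisfies \eqref{disc}.
\end{thmA}

No invariants of nonmaximal orders have to be computed, and even primes are treated
like odd ones. The search for fields of degree $10$, which took $173$ of the
roughly $192$ days of computing time reported in \cite{VF}, is replaced by a short
estimate. The formula is simple enough to settle degrees $1$ and $2$ without a
machine. Call $(n,d_F,\N\fD,\N\fN,g)$ the \emph{type} of a curve. Equivalent curves
have the same type.

\begin{thmB}
The curves $X_0^\fD(\fN)$ with $n\le2$ and $g\le 2$ are the $35$ modular curves
above and those of Table~4.2. They have $251$ types and form $252$ equivalence
classes.
\end{thmB}

\begin{corC}
Suppose that Tables 4.3--4.7 of \cite{V} correctly list the types with
$3\le n\le9$ and $g\le2$. Then the Shimura curves of genus at most two have exactly
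$858$ types, and they form at least $864$ equivalence classes.
\end{corC}

We therefore do not prove Voight's theorem as it is worded, for two reasons. First,
that wording contradicts his own tables: $858$ counts types, not equivalence
classes. Second, our proof of the corrected statement is not independent of
\cite{V}. In degrees $3$ to $9$, Theorem~A leaves an explicit finite calculation
which we have not performed, and its outcome is the hypothesis of Corollary~C.
Theorems A and B use no result of \cite{V}.

The ideas have earlier sources. The area bound is the argument of Hersch
\cite{Hersch} and Yang--Yau \cite{YY}; Abramovich \cite{Abr} applied this kind of
argument to the gonality of modular and Shimura curves (see also Qiu \cite{Qiu}).
The genus formula is a resummation of Eichler's \cite{Vig}, with elliptic elements
grouped by trace as in the Eichler--Selberg trace formula. Counting fixed paths in
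the Bruhat--Tits tree is a standard way to compute orbital integrals, and the
closest work on embedding numbers is that of Arenas, Arenas-Carmona and Contreras
\cite{AAC}. The order of the search is adapted from \cite[\S3]{V}.

We bound the area and the field in \S1 and prove the genus formula in \S2. The
search is described in \S3, and its input and output for $n\le2$ are tabulated in
\S4. Corollary~C is proved in \S5. References to the tables of \cite{V} are to the
arXiv version.

\section{Notation and bounds}

Let $F$ be totally real of degree $n$, with ring of integers $\Z_F$ and
discriminant $d_F$. Let $B$ be a quaternion algebra over $F$ that is split at
exactly one real place $v$, and let $\fD$ be the product of its finite ramified
primes. The number of these primes is congruent to $n-1$ modulo $2$. We assume
throughout that $B\not\cong M_2(\Q)$. Let $\cO\subset B$ be an Eichler order of
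level $\fN$ prime to $\fD$, let $\cO^1$ be its group of elements of reduced norm
$1$, and put $\Gamma=\cO^1/\{\pm1\}$. Then $X=X_0^\fD(\fN)=\Gamma\backslash\fH$ is
compact. Write $g$ for its genus and $2\pi A$ for its hyperbolic area. Shimizu's
formula \cite{Shimizu} is
\begin{equation}\label{area}
A=a\,\Phi(\fD)\Psi(\fN),\qquad
a=2^{2-n}|\zeta_F(-1)|=\frac{4d_F^{3/2}\zeta_F(2)}{(2\pi)^{2n}},
\end{equation}
where $\Phi(\fD)=\prod_{\fp\mid\fD}(\N\fp-1)$ and
$\Psi(\fN)=\N\fN\prod_{\fp\mid\fN}(1+1/\N\fp)$.

We use three published estimates.
\begin{enumerate}
\item[(i)] The first positive eigenvalue of the Laplacian on
$\Gamma\backslash\fH$ satisfies $\lambda_1\ge3/16$ \cite{Vig2}.
\item[(ii)] If $n\ge11$, then $d_F^{1/n}>14$ \cite{Martinet,Odlyzko}.
\item[(iii)] Let $f$ be smooth and even, with $f(0)=1$ and with $f,f'$ decaying
exponentially. If $f$ and its Fourier transform are nonnegative, then Weil's
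explicit formula gives, unconditionally \cite{Odlyzko,Poitou},
\begin{align*}
\log d_F\ge{}& n(1+\gamma_0+\log4\pi)
-n\int_0^\infty(1-f(x))\Bigl(\frac1{\sinh x}+\frac1{2\cosh^2(x/2)}\Bigr)dx\\
&-4\int_0^\infty f(x)\,dx
+4\sum_{\fp}\sum_{j\ge1}\frac{\log\N\fp}{1+\N\fp^j}\,f(j\log\N\fp),
\end{align*}
where $\gamma_0$ is Euler's constant.
\end{enumerate}

\begin{lem}\label{hersch}
If $g\le2$, then $A\le128/3$.
\end{lem}

\begin{proof}
A curve of genus at most $2$ has a nonconstant holomorphic map
$\phi=(\phi_1,\phi_2,\phi_3):X\to S^2\subset\R^3$ of degree at most $2$. Hersch's
lemma \cite{Hersch} says that a finite measure without atoms on $S^2$ can be moved
by a M\"obius transformation so that its centre of mass is the origin. We may
therefore assume that each $\phi_i$ has mean zero on $X$. Since $\sum\phi_i^2=1$ and
$\phi$ is conformal,
\[ 2\pi A\lambda_1=\lambda_1\sum_i\int_X\phi_i^2\le\sum_i\int_X|\nabla\phi_i|^2
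=8\pi\deg\phi\le16\pi. \]
Now apply (i).
\end{proof}

\begin{prop}\label{fields}
If $g\le2$, then $n\le9$ and
\begin{equation}\label{disc}
d_F<(2\pi)^{4n/3}\cdot
\begin{cases}(32/3)^{2/3},&n\text{ odd};\\4,&n\text{ even}.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
By \eqref{area} and Lemma~\ref{hersch},
\begin{equation}\label{upper}
d_F^{3/2}\zeta_F(2)\Phi(\fD)\le\tfrac{32}3(2\pi)^{2n}.
\end{equation}
If $n$ is even, some prime divides $\fD$. If its norm is $q$, then
$\zeta_F(2)\Phi(\fD)>q^2/(q+1)\ge4/3$. This gives \eqref{disc}. For $n\ge11$ we
obtain $d_F^{1/n}<13.4$, contrary to (ii).

Let $n=10$. Then \eqref{upper} gives
$\log d_F<26.084-\frac23\log\frac{q^2}{q+1}$. Apply (iii) to
$f(x)=\cosh^{-2}(x/2)$, whose Fourier transform is $4\pi\xi/\sinh\pi\xi>0$. The
two integrals are $\frac12+\frac13$ and $2$, and
$10(\frac16+\gamma_0+\log4\pi)-8>24.749$. In the last sum keep only the terms
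$j=1,2$ at our prime of norm $q$. Comparing the two bounds, we find
\[ 16\Bigl(\frac q{(1+q)^3}+\frac{q^2}{(1+q^2)^3}\Bigr)\log q
+\frac23\log\frac{q^2}{q+1}<1.335. \]
For $q=2,3,4,5,7,8$ the left side exceeds $1.36$, $1.52$, $1.55$, $1.58$, $1.64$,
$1.67$ respectively. For $q\ge9$ its last term alone exceeds $1.39$. Hence
$n\neq10$.
\end{proof}

For $n=2,\dots,9$, the bound \eqref{disc} confines the root discriminant to at most
\[ 23.19,\quad19.62,\quad16.40,\quad15.90,\quad14.61,\quad14.53,\quad13.79,\quad13.82. \]
All such fields are enumerated in \cite{VF}. For instance, $42$ octic and $7$ nonic
fields remain, against $124$ and $14$ in \cite{V}.

\section{Elliptic elements}

Let $T$ be the finite set of $t\in\Z_F$ with all conjugates in $(-2,2)$. For
$t\in T$, let $\gamma$ be a root of $x^2-tx+1$. By Kronecker's theorem $\gamma$ is
a root of unity, and $K=F(\gamma)$ is a CM field. Let $\chi_t$ be the quadratic
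character of $K/F$ and $\ff_t\subset\Z_F$ the conductor of $\Z_F[\gamma]$. The
analytic class number formula gives
\[ c_t:=2^{1-n}L(0,\chi_t)=\frac{h_K}{h_F\,[\Z_K^\times:\Z_F^\times]}. \]

For a prime $\fp$, write $q=\N\fp$, $\chi=\chi_t(\fp)\in\{0,\pm1\}$,
$k=\operatorname{ord}_\fp\ff_t$ and $e=\operatorname{ord}_\fp\fN$. Put
$s_j=1+(q-\chi)(q^j-1)/(q-1)$ and
\begin{equation}\label{local}
m_\fp(t)=\begin{cases}
1-\chi,&\fp\mid\fD;\\
\Psi(\fp^e)\,s_{k-r},&\fp\nmid\fD,\ e=2r,\ 0\le r\le k;\\
q^{2r}(2s_{k-r}+\chi-1),&e=2r+1,\ 0\le r\le k;\\
\chi(1+\chi)\,q^{2k},&e\ge2k+2.
\end{cases}
\end{equation}
When $\fp\nmid\ff_t$, this is $1-\chi$ for $\fp\mid\fD$, it is $1+\chi$ for
$\fp\mid\fN$, and it is $1$ otherwise.

\begin{thm}\label{genus}
We have $2g-2=G(\fD,\fN)$, where
\[ G(\fD,\fN)=a\,\Phi(\fD)\Psi(\fN)-\sum_{t\in T}c_t\prod_\fp m_\fp(t). \]
\end{thm}

We begin with the local count. Suppose that $K\subset B$, put
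$R_0=\Z_K\otimes_{\Z_F}\Z_{F,\fp}$, and let
\[ \Omega_\fp=\{\beta\in B_\fp^\times/\cO_\fp^\times:
\beta^{-1}\gamma\beta\in\cO_\fp\}. \]

\begin{lem}\label{tree}
$\displaystyle\sum_{\beta\in K_\fp^\times\backslash\Omega_\fp}
[R_0^\times:\Stab\beta]=m_\fp(t)$.
\end{lem}

\begin{proof}
If $\fp\mid\fD$, then $\cO_\fp$ contains every integral element, so
$\Omega_\fp=B_\fp^\times/\cO_\fp^\times\cong\Z$. All stabilizers equal
$R_0^\times$. There are two orbits if $\fp$ is inert in $K$, and one if it is
ramified.

Let $\fp\nmid\fD$, and identify $B_\fp$ with $\operatorname{End}_{F_\fp}(K_\fp)$.
Then $\Omega_\fp$ is the set of pairs $L\supset L'$ of $\gamma$-stable lattices in
$K_\fp$ with $L/L'\cong\Z_F/\fp^e$. Up to scalars, these are the paths
$(x_0,\dots,x_e)$ without backtracking in the Bruhat--Tits tree whose vertices are
all fixed by $\gamma$.

Each lattice is a $K_\fp^\times$-multiple of exactly one of the orders
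$R_j=\Z_{F,\fp}+\fp^jR_0$. Call $j$ its \emph{depth}. A vertex is fixed by $\gamma$
if and only if its depth is at most $k$. Of the $q+1$ sublattices of index $q$ in
$R_j$, those which are not ideals have depth $j+1$. For $j=0$ there are $1+\chi$
ideals among them, all of depth $0$. For $j>0$ the only ideal is $\fp R_{j-1}$. So
each vertex descends to a unique vertex $x$ of depth $0$, and the vertices of depth
at most $j$ above $x$ form a tree with $s_j$ vertices. Moreover:
\begin{itemize}
\item[$(*)$] starting from a vertex of positive depth on a path, the depth increases
at every step in at least one of the two directions.
\end{itemize}

The group $K_\fp^\times$ is transitive on vertices of depth $0$, with stabilizer
$F_\fp^\times R_0^\times$. Fix one such vertex $x$ and put $r=\lfloor e/2\rfloor$.
By the orbit--stabilizer formula for $R_0^\times$, the sum in the lemma is the
number of fixed paths with $x_r$ above $x$.

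If $e=2r$ with $r\le k$, then by $(*)$ a path is fixed exactly when $x_r$ has depth
at most $k-r$. There are $s_{k-r}$ choices of $x_r$, and each is the midpoint of
$\Psi(\fp^e)$ paths.

If $e=2r+1$ with $r\le k$, the same condition must hold for both $x_r$ and
$x_{r+1}$. There are $2(s_{k-r}-1)+(1+\chi)$ choices for this oriented edge, and
each extends in $q^{2r}$ ways.

If $e\ge2k+2$, the condition is that $x_k,\dots,x_{e-k}$ all have depth $0$. These
are at least three vertices, so $\chi=1$. In that case there are two choices of
direction through $x$, and each extends in $q^{2k}$ ways.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
If a group $H$ acts on a set $Y$ with finite stabilizers, let $\mass(Y,H)$ be the
sum of $1/\#\Stab y$ over the orbits. Passing to a subgroup of index $i$ multiplies
the mass by $i$, and so does pulling back along an equivariant $i$-to-one map.

Let $Y_t$ be the set of elements of $\cO^1$ of reduced trace $t$, with $\Gamma$
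acting by conjugation. An elliptic point of order $w$ has a cyclic stabilizer of
order $2w$ in $\cO^1$. Its $2w-2$ noncentral elements are pairwise nonconjugate, and
each has a stabilizer of order $w$ in $\Gamma$. The Gauss--Bonnet formula
$2g-2=A-\sum(1-1/w)$ thus becomes
\[ 2g-2=A-\tfrac12\sum_{t\in T}\mass(Y_t,\Gamma). \]
We must show that $\frac12\mass(Y_t,\Gamma)=c_t\prod_\fp m_\fp(t)$. If $K$ does not
embed in $B$, then some $\fp\mid\fD$ splits in $K$ and both sides vanish. So let
$K\subset B$. With hats denoting finite adeles, put $U=\Z_F^\times$,
$\Lambda=K^\times/U$, and
\[ \Omega=\{\beta\in\wh B^\times/\wh\cO^\times:\beta^{-1}\gamma\beta\in\wh\cO\}. \]
We compute $\mass(\Omega,\Lambda)$ in two ways.

A $\wh K^\times$-orbit in $\Omega$ has the form $\wh K^\times/V$, with $V$ open in
$\wh\Z_K^\times$. It maps $[\wh\Z_K^\times:V]$-to-one onto the group of fractional
ideals of $K$, which has mass $h_K/[\Z_K^\times:U]=h_Fc_t$ under $\Lambda$. The
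orbits are products of local orbits, so Lemma~\ref{tree} gives
\begin{equation}\label{first}
\mass(\Omega,\Lambda)=h_F\,c_t\prod_\fp m_\fp(t).
\end{equation}

Next, let $B^\times$ act on $\wh B^\times/\wh\cO^\times\times\{\pm1\}$, using the
sign of the reduced norm at $v$ on the second factor. Let $\nu(\beta,\epsilon)$ be
the class, in the narrow class group $\Cl^+$ of $F$, of the idele with finite part
$\nrd\beta$, with $\epsilon$ at $v$, and with $1$ at the other real places. The map
$\nu$ is $B^\times$-invariant. We recall three standard facts \cite[Ch.~III]{Vig}:
the group $\nrd B^\times$ consists of the elements of $F^\times$ positive at the
real places other than $v$; $\nrd\wh\cO^\times=\wh\Z_F^\times$; and
$\wh B^1=B^1\wh\cO^1$ by strong approximation. They show that $\nu^{-1}(1)$ is the
single orbit $B^\times/\cO_+^\times$, where $\cO_+^\times$ is the group of units of
totally positive norm. They also show that $\nrd\cO_+^\times$ is the whole group
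$U_+$ of totally positive units. Hence $\Gamma$ has index $[U_+:U^2]=\#\Cl^+/h_F$ in
$\cO_+^\times/U$.

Now restrict $\nu$ to $\Omega\times\{\pm1\}$. The group
$\wh K^\times\times\{\pm1\}$ acts on this set, commuting with $\Lambda$. It permutes
the fibres of $\nu$ transitively: by class field theory the norms from $K$ have
index $2$ in the idele class group of $F$, and the idele $-1$ at $v$ represents the
other coset. All fibres therefore have the same mass. The fibre over $1$ is
$\{b\in B^\times:b^{-1}\gamma b\in\cO\}/\cO_+^\times$. By Skolem--Noether,
$b\mapsto b^{-1}\gamma b$ matches its $\Lambda$-orbits with the
$\cO_+^\times/U$-orbits on $Y_t$, and corresponding stabilizers are isomorphic. Thus
\[ 2\mass(\Omega,\Lambda)=\#\Cl^+\cdot\mass(Y_t,\cO_+^\times/U)
=h_F\mass(Y_t,\Gamma). \]
Comparison with \eqref{first} finishes the proof.
\end{proof}

Together with Lemma~\ref{hersch} and Proposition~\ref{fields}, this proves
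Theorem~A.

\section{Enumerating the curves}

By Theorem~A, the curves of genus at most two are found by taking the fields of
Proposition~\ref{fields}, listing the finitely many pairs with
$a\Phi(\fD)\Psi(\fN)\le128/3$, and keeping those with $G\le2$. The following lemma
only serves to shorten the work by hand. In it we use the formulas for $A$ and $G$
for every squarefree $\fD$, whatever its number of prime factors.

\begin{lem}\label{step}
Let $\fp\nmid\fD\fN$ have norm $q$, and let $A,G$ be the values at $(\fD,\fN)$. Then
\[ G(\fD\fp,\fN)\ge2G+(q-3)A,\qquad G(\fD,\fN\fp)\ge2G+(q-1)A. \]
\end{lem}

\begin{proof}
The area is multiplied by $q-1$ or by $q+1$. Each factor $m_\fp(t)=s_k$ is replaced
by $1-\chi$ or by $2s_k+\chi-1$, so it at most doubles.
\end{proof}

Raising the level gives a covering, so it cannot lower the genus, and it strictly
raises a genus that is already at least $2$. We therefore begin in level one. Start
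from the squarefree products of primes of norm $2$, including the empty product, and
adjoin further primes to $\fD$ in order of norm. Lemma~\ref{step} bounds the next
prime, and shows that a branch ends once $G>1$. Then, for each curve of genus $0$ or
$1$ found, multiply the level by one prime at a time. The lemma again bounds the new
primes that can occur.

\begin{proof}[Proof of Theorem B]
For $F=\Q$ we have $a=1/6$, $T=\{0,\pm1\}$, $c_0=1/2$ and $c_{\pm1}=1/3$, and the
conductors are trivial.

Let $F$ be quadratic of discriminant $d$. Then \eqref{upper} reads
\[ d^{3/2}\,\Phi(\fD)\,\zeta_F(2)/\zeta(4)\le15360. \]
Every Euler factor of $\zeta_F(2)/\zeta(4)$ is at least $1$. The factor at $2$ is
$5/4$ if $4\mid d$, and $5/3$ if $d\equiv1\pmod8$. If $d\equiv5\pmod8$, then either
$3$ is inert and $\Phi(\fD)\ge3$, or the factor at $3$ is at least $10/9$ and
$\Phi(\fD)\ge2$. In the three congruence classes we get $d\le532$, $d\le439$ and
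$d\le362$ respectively. This leaves $134$ fields.

Siegel's formula \cite{Zagier} gives
\[ a=\zeta_F(-1)=\frac1{60}\sum_{x\in\Z,\ x^2<d,\ x\equiv d\ (2)}
\sigma_1\Bigl(\frac{d-x^2}4\Bigr). \]
For $d>12$ we have $T=\{0,\pm1\}$. Factoring $L(s,\chi_t)$ into two Dirichlet
$L$-functions gives $c_0=h/4$ and $c_{\pm1}=h'/6$, where $h$ and $h'$ are the class
numbers of $\Q(\sqrt{-d})$ and $\Q(\sqrt{-3d})$. Hence
\begin{equation}\label{quad}
G=a\,\Phi(\fD)\Psi(\fN)-\frac h4\prod_\fp m_\fp(0)-\frac{h'}3\prod_\fp m_\fp(1).
\end{equation}
The values of $a,h,h'$ are in Table~4.1. For the three remaining fields the data are
\[
\begin{array}{c|ccc|l}
d&a&c_0&c_{\pm1}&\text{other }t\in T\\\hline
5&1/30&1/2&1/3&c_t=1/5\text{ for }t=(\pm1\pm\sqrt5)/2\\
8&1/12&1/4&1/3&c_t=1/4\text{ for }t=\pm\sqrt2\\
12&1/6&1/12&1/12&c_t=1/12\text{ for }t=\pm\sqrt3
\end{array}
\]
The relation $\ff_t^2\operatorname{disc}(K/F)=(t^2-4)$ shows that, for every $d$,
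the conductors are trivial except in the following cases. Here $\fp_2$ and $\fp_3$
are the primes above $2$ and $3$.
\begin{itemize}
\item If $8\mid d$, then $\ff_0=\fp_2$ and $\chi_0(\fp_2)=0$.
\item If $d\equiv4\pmod8$, then $\ff_0=\fp_2^2$, and $\chi_0(\fp_2)$ is $1$ or $-1$
according as $d/4\equiv7$ or $3\pmod 8$.
\item If $3\mid d$, then $\ff_{\pm1}=\fp_3$ and
$\chi_{\pm1}(\fp_3)=\bigl(\frac{-d/3}3\bigr)$.
\end{itemize}

What remains is rational arithmetic, which we display for $d=13$. We write norms in
place of ideals, and $G(D)$ for $G(D,1)$. The three coefficients in \eqref{quad} are
$1/6$, $1/2$ and $4/3$, so $G(1)=-5/3$. By Lemma~\ref{step} the first prime of $\fD$
has norm at most $35$. We find
\[
\begin{array}{c|ccccccc}
D&3&4&13&17&23&25&29\\\hline
G(D)&-2&0&2&0&0&4&2
\end{array}
\]
The lemma allows $G\le1$ for a product of two primes only when
$D=3\cdot3$, $3\cdot4$, $3\cdot13$ or $3\cdot17$. The values there are $-8/3$, $0$,
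$4$ and $8/3$. The only continuations allowed are $G(3\cdot3\cdot4)=0$ and
$G(3\cdot3\cdot13)=8$, and both branches then end. For $D=3$, the possible prime
levels $3,4,13,17$ give $G=0,-2,0,4$, and the possible composite levels
$9,12,16,169$ give $G=4,4,4,56$. For $D=4$ the only candidate is $G(4,3)=2$. For
$D=17,23,36$ there is none. So there are eleven types.

Large fields are dismissed at once. For $d=248$, for example, $G(1)=G(2)=4$, and the
search stops. The same procedure, applied to $\Q$ and to each of the $134$ fields,
gives Table~4.2. It has $17$ types with $n=1$ and $199$ with $n=2$.

Each of these types determines $(\fD,\fN)$ up to exchanging the two primes above a
split rational prime. With one exception, at most one such exchange changes the
pair, and Galois conjugation performs it. The exception is $d=17$, $\N\fD=2$,
$\N\fN=13$. There both $2$ and $13$ split, so the four pairs form two classes. Adding
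the $35$ modular curves gives $251$ types and $252$ classes.
\end{proof}

\section{Tables for degree at most two}

Table~4.1 has an entry $d\,(6a,h,h')$ for each of the $131$ fields with $d>12$ that
must be examined.

\medskip
{\footnotesize\raggedright\noindent
$d\equiv0\pmod4$:
24\,(3,2,1), 28\,(4,1,4), 40\,(7,2,4), 44\,(7,1,4), 56\,(10,4,4), 60\,(12,2,2),
76\,(19,1,4), 88\,(23,2,8), 92\,(20,3,8), 104\,(25,6,4), 120\,(34,4,2),
124\,(40,3,4), 136\,(46,4,4), 140\,(38,2,8), 152\,(41,6,8), 156\,(52,4,2),
168\,(54,4,4), 172\,(63,1,12), 184\,(74,4,8), 188\,(56,5,8), 204\,(78,2,4),
220\,(92,4,8), 232\,(99,2,12), 236\,(85,3,4), 248\,(84,8,12), 264\,(112,8,2),
268\,(123,1,12), 280\,(134,4,8), 284\,(116,7,8), 296\,(123,10,12), 312\,(138,4,6),
316\,(168,5,12), 328\,(162,4,12), 332\,(129,3,12), 344\,(155,10,8), 348\,(156,6,6),
364\,(206,2,8), 376\,(212,8,8), 380\,(172,8,16), 408\,(206,4,4), 412\,(228,5,12),
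424\,(261,6,12), 428\,(197,3,20), 440\,(206,12,8), 444\,(244,8,2), 456\,(264,8,6),
460\,(278,2,8), 472\,(277,6,16), 476\,(248,10,8), 488\,(231,10,12), 492\,(270,2,8),
508\,(320,5,20), 520\,(346,4,16), 524\,(279,5,12).

\smallskip\noindent
$d\equiv1\pmod8$:
17\,(2,4,2), 33\,(6,4,1), 41\,(8,8,2), 57\,(14,4,1), 65\,(16,8,4), 73\,(22,4,4),
89\,(26,12,2), 97\,(34,4,4), 105\,(36,8,2), 113\,(36,8,6), 129\,(50,12,1),
137\,(48,8,6), 145\,(64,8,4), 161\,(64,16,4), 177\,(78,4,3), 185\,(76,16,4),
193\,(98,4,8), 201\,(98,12,1), 209\,(94,20,4), 217\,(116,8,8), 233\,(106,12,10),
241\,(142,12,4), 249\,(138,12,3), 257\,(120,16,6), 265\,(160,8,4), 273\,(148,8,2),
281\,(150,20,6), 305\,(164,16,8), 313\,(200,8,8), 321\,(198,20,3), 329\,(188,24,8),
337\,(228,8,12), 345\,(220,8,2), 353\,(192,16,6), 377\,(212,16,8), 385\,(284,8,8),
393\,(258,12,5), 401\,(258,20,6), 409\,(316,16,4), 417\,(282,12,3), 433\,(326,12,8).

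\smallskip\noindent
$d\equiv5\pmod8$:
13\,(1,2,4), 21\,(2,4,1), 29\,(3,6,6), 37\,(5,2,8), 53\,(7,6,10), 61\,(11,6,8),
69\,(12,8,3), 77\,(12,8,12), 85\,(18,4,12), 93\,(18,4,3), 101\,(19,14,10),
109\,(27,6,12), 133\,(34,4,16), 141\,(36,8,5), 149\,(35,14,14), 157\,(43,6,16),
165\,(44,8,4), 173\,(39,14,18), 181\,(57,10,12), 197\,(49,10,22), 205\,(68,8,20),
213\,(60,8,7), 221\,(64,16,16), 229\,(81,10,12), 237\,(70,12,5), 253\,(90,4,24),
269\,(83,22,14), 277\,(103,6,28), 285\,(96,16,8), 293\,(85,18,22), 301\,(124,8,16),
309\,(118,12,5), 317\,(101,10,26), 341\,(118,28,16), 349\,(151,14,16),
357\,(132,8,10).\par}
\begin{center}\textbf{Table 4.1}: Invariants of real quadratic fields\end{center}

\medskip
In Table~4.2, the symbol $D_g$ stands for a curve of level one and genus $g$ with
$\N\fD=D$. A bracket after it lists the higher levels for that discriminant, with
$N_g$ standing for a level of norm $N$ and genus $g$. For $d_F=8$, the level $49_1$
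is $(7)$ and the level $49_2$ is the square of a prime.

{\footnotesize
\[
\begin{array}{r|l}
d_F&\text{types}\\\hline
1&6_0[5_1,7_1,13_1],\ 10_0[3_1,7_1],\ 14_1,15_1,21_1,22_0,26_2,33_1,34_1,38_2,46_1,58_2\\
5&4_0[5_0,9_1,11_0,19_2,25_2,29_2,31_1,41_1,61_2],\ 5_0[4_0,9_1,11_1,16_1,19_1,31_1],\\
 &9_0[4_1,5_1,11_1],\ 11_0[4_0,5_1,9_1],\ 19_0[4_2,5_1],\ 29_0[4_2],\ 31_1,41_1,49_1,59_0,\\
 &61_2,71_1,79_1,89_1,101_2,109_2,131_2,139_2,149_2,179_2,180_1\\
8&2_0[7_0,9_0,17_1,23_2,25_0,31_1,41_2,49_1,49_2,73_2],\ 7_0[2_0,4_1,9_1],\\
 &9_1[2_2],\ 17_1,\ 23_0[2_2],\ 25_2,31_1,41_2,47_1,71_2,98_1\\
12&2_0[3_0,9_0,11_2,13_0,25_1,37_2],\ 3_0[2_0,4_0,8_1,13_1],\ 11_0[2_2],\ 13_2,23_1,66_1\\
13&3_0[3_1,4_0,13_1],\ 4_1[3_2],\ 13_2,17_1,23_1,29_2,36_1\\
17&2_0[2_1,4_2,9_1,13_1],\ 9_2,36_1,68_1\\
21&3_0[4_1,5_1],\ 4_1,\ 5_0[3_1,4_1],\ 7_1,17_2\\
24&2_0[3_0,5_2,9_0],\ 3_0[2_0,4_1,5_1],\ 5_1,50_1\\
28&2_0[3_1,7_1],\ 3_0[2_1,4_2],\ 7_2,18_1
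\end{array}
\]
\[
\begin{array}{r|l||r|l||r|l}
29&4_1,5_0[4_2],7_1,9_2&57&2_0,3_2,12_1&88&2_0,3_2\\
33&2_0[2_2,3_1],3_1,12_1,44_1&60&2_0[3_1],3_1&56,92,120&2_0\\
37&3_0[4_2],4_2,11_2&61&3_0,5_2&89,104,105,113&2_1\\
40&2_0[3_2],3_0[2_2],5_2,18_1&65&2_0,20_1&140,152,168&2_1\\
41&2_0[2_2],20_1&69&3_1,5_2&97,129,137,156,172&2_2\\
44&2_0,5_2,7_2&73&2_1,12_1&85&3_1\\
53&4_2,11_2&76&2_1,3_1&93,109&3_2
\end{array}
\]}
\begin{center}\textbf{Table 4.2}: Curves without cusps with $n\le2$ and $g\le2$\end{center}

\section{Comments on the number 858}

Our list agrees with Tables 4.1--4.2 of \cite{V}, except that the curve with
$F=\Q(\sqrt{13})$, $\fD=(6)$ and $\fN=(1)$ is not printed there. It has area $2$,
four elliptic points of order $2$, and genus $1$.

\begin{proof}[Proof of Corollary C]
Tables 4.3--4.7 of \cite{V} have $212$, $228$, $104$, $42$ and $21$ rows, in degrees
$3,\dots,7$, and no two rows have the same type. By Theorems A and B there are then
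$251+607=858$ types. We have already found one type that contains two classes. We
exhibit five more.

Let $n\le4$, and let $\fp$ have residue characteristic greater than $7$. For
$t\in T$, the order $w$ of the root of unity $\gamma$ satisfies $\varphi(w)\le8$, so
it is prime to $\fp$. Hence $\fp\nmid\ff_t$, and $\chi_t(\fp)$ is $1$ or $-1$
according as $\N\fp\equiv1\pmod w$ or not. By Theorem~\ref{genus}, replacing $\fp$
by another prime of the same norm does not change the genus.

The cubic field of discriminant $148$ is defined by
\[ x^3-x^2-3x+1\equiv(x-4)^2(x+7)\pmod{37}. \]
It has one ramified and one unramified prime of norm $37$, and no automorphism
exchanges them. So the tabulated type $(3,148,1,37,2)$ contains two classes.

The totally real quartic field of discriminant $725$ is $F=\Q(y,\sqrt{5+y})$, where
$y^2=y+1$. The norm of $5+y$ from $\Q(y)$ to $\Q$ is $29$, which is not a square in
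$\Q(y)$. Hence $F$ is not Galois and has exactly two automorphisms. The number $29$
is a square modulo each of the primes $\ell$ below, and we have
\[
\begin{array}{c|cccc}
\ell&109&139&149&179\\\hline
\text{a root }y\bmod\ell&11&76&41&75\\
5+y\bmod\ell&4^2&9^2&33^2&59^2
\end{array}
\]
So each $\ell$ splits completely in $F$, and the four primes above it form two
orbits. Each of the four tabulated types $(4,725,\ell,1,2)$ therefore contains two
classes. In all there are at least $858+1+1+4=864$ classes.
\end{proof}

The lower bound uses only that the rows of Voight's tables occur, and not that the
tables are complete. The $858$ types divide into $257$, $335$ and $266$ of genus
$0$, $1$ and $2$. These are precisely the totals in his errata \cite{VE}, which
suggests that types are what was counted. We have not determined the exact number of
equivalence classes. That would require the search of \S3 in degrees $3$ to $9$,
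recording the fields and ideals themselves rather than their discriminants and
norms.

\begin{thebibliography}{99}

\bibitem{Abr}
D.~Abramovich, \emph{A linear lower bound on the gonality of modular curves},
Internat.\ Math.\ Res.\ Notices 1996, no.~20, 1005--1011.

\bibitem{AAC}
M.~Arenas, L.~Arenas-Carmona, and J.~Contreras, \emph{On optimal embeddings and
trees}, J.~Number Theory \textbf{193} (2018), 91--117.

\bibitem{CWZ}
J.~A.~Csirik, J.~L.~Wetherell, and M.~E.~Zieve, \emph{On the genera of $X_0(N)$},
arXiv:math/0006096.

\bibitem{Hersch}
J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes
sph\'eriques homog\`enes}, C.~R.\ Acad.\ Sci.\ Paris S\'er.~A \textbf{270} (1970),
1645--1648.

\bibitem{Johansson}
S.~Johansson, \emph{Genera of arithmetic Fuchsian groups}, Acta Arith.\
\textbf{86} (1998), 171--191.

\bibitem{LMR}
D.~D.~Long, C.~Maclachlan, and A.~W.~Reid, \emph{Arithmetic Fuchsian groups of
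genus zero}, Pure Appl.\ Math.~Q.\ \textbf{2} (2006), 569--599.

\bibitem{Martinet}
J.~Martinet, \emph{Petits discriminants des corps de nombres}, London Math.\ Soc.\
Lecture Note Ser., vol.~56, Cambridge Univ.\ Press, 1982, 151--193.

\bibitem{Odlyzko}
A.~M.~Odlyzko, \emph{Bounds for discriminants and related estimates for class
numbers, regulators and zeros of zeta functions: a survey of recent results},
S\'em.\ Th\'eor.\ Nombres Bordeaux (2) \textbf{2} (1990), 119--141.

\bibitem{Ogg}
A.~P.~Ogg, \emph{Hyperelliptic modular curves}, Bull.\ Soc.\ Math.\ France
\textbf{102} (1974), 449--462.

\bibitem{Poitou}
G.~Poitou, \emph{Sur les petits discriminants}, S\'em.\ Delange--Pisot--Poitou
\textbf{18} (1976/77), exp.~6.

\bibitem{Qiu}
C.~Qiu, \emph{Finiteness properties for Shimura curves and modified diagonal
cycles}, arXiv:2310.20600.

\bibitem{Shimizu}
H.~Shimizu, \emph{On zeta functions of quaternion algebras}, Ann.\ of Math.\ (2)
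\textbf{81} (1965), 166--193.

\bibitem{Vig}
M.-F.~Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions}, Lecture Notes
in Math., vol.~800, Springer, 1980.

\bibitem{Vig2}
M.-F.~Vign\'eras, \emph{Quelques remarques sur la conjecture $\lambda_1\ge1/4$},
Progr.\ Math.\ \textbf{38} (1983), 321--343.

\bibitem{VF}
J.~Voight, \emph{Enumeration of totally real number fields of bounded root
discriminant}, ANTS VIII, Lecture Notes in Comput.\ Sci., vol.~5011, Springer, 2008,
268--281; arXiv:0802.0194.

\bibitem{V}
J.~Voight, \emph{Shimura curves of genus at most two}, Math.\ Comp.\ \textbf{78}
(2009), 1155--1172; arXiv:0802.0911.

\bibitem{VE}
J.~Voight, \emph{Errata: Shimura curves of genus at most two},
\texttt{math.dartmouth.edu/\~{}jvoight/articles/shimbound-errata.pdf}.

\bibitem{YY}
P.~C.~Yang and S.-T.~Yau, \emph{Eigenvalues of the Laplacian of compact Riemann
surfaces and minimal submanifolds}, Ann.\ Scuola Norm.\ Sup.\ Pisa (4) \textbf{7}
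(1980), 55--63.

\bibitem{Zagier}
D.~Zagier, \emph{On the values at negative integers of the zeta-function of a real
quadratic field}, Enseign.\ Math.\ (2) \textbf{22} (1976), 55--95.

\end{thebibliography}
\end{document}
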